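\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{{\mathbb{S}^{n-1}}}
\newcommand{\delbar}{\overline{\nabla}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[The chord Gauss curvature flow]{A short proof of long-time existence and subconvergence for the chord Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hu, Huang, Lu and Wang obtained smooth even solutions of the $L_p$ chord Minkowski problem, for $p>-n$ and $p\neq0$, as limits of a nonlocal Gauss curvature flow. We give a short, self-contained proof of their theorem. The boundary regularity theory of Riesz potentials, on which the original proof rests, is replaced by one first variation formula with a positive kernel.
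\end{abstract}

\maketitle

\section{Introduction}
\label{Sec1}

A Minkowski problem asks for a convex body with a prescribed geometric measure. The model case, at the origin of the Brunn-Minkowski theory, concerns the surface area measure; see \cite{S14}. Lutwak \cite{L93} posed its $L_p$ version, which Chou-Wang \cite{CW06} studied down to the exponent $p=-n$. The counterpart in the dual Brunn-Minkowski theory is due to Huang-Lutwak-Yang-Zhang \cite{HLYZ16}.

Lutwak-Xi-Yang-Zhang \cite{LXYZ} drew a further family of measures from integral geometry. For a convex body $\Omega\subset\R^n$, a point $z\in\Omega$ and $q>1$, the dual quermassintegral and the chord integral are
\begin{equation}\label{VI}
\begin{split}
\widetilde V_{q-1}(\Omega,z)&=\frac1n\int_{\sn}\rho_{\Omega,z}(u)^{q-1}du=\frac{q-1}{n}\int_\Omega|y-z|^{q-1-n}dy,\\
I_q(\Omega)&=\frac{q}{\omega_n}\int_\Omega\widetilde V_{q-1}(\Omega,z)\,dz.
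\end{split}
\end{equation}
Here $\rho_{\Omega,z}$ is the radial function about $z$, and $\omega_n$ is the volume of the unit ball. The chord measure $F_q(\Omega,\cdot)$ is the first variation of $I_q$ with respect to the support function $h$ of $\Omega$.

\smallskip
{\bf The $L_p$ Chord Minkowski Problem.} Which measures on $\sn$ have the form $h^{1-p}dF_q(\Omega,\cdot)$?
\smallskip

Weak solutions were found by variational methods in \cite{LXYZ,XYZZ,GXZ,Li23}, and recent uniqueness results are in \cite{LWZ}. For a measure with density $\frac{2q}{\omega_n}f$, the problem is the nonlocal Monge-Amp\`ere equation
\begin{equation}\label{MA}
h^{1-p}\,\widetilde V_{q-1}(\Omega,\delbar h)\det(\nabla^2h+hI)=f\quad\text{on }\sn,
\end{equation}
where $\delbar h=\nabla h+hx$.

Gauss curvature flows have produced smooth solutions of many Minkowski problems, see for instance \cite{CW00,BIS,LSW20}. Hu-Huang-Lu \cite{HHL} brought this method to \eqref{MA} for $p=0$. For $p\ne0$, Hu-Huang-Lu-Wang \cite{HHLW} considered the flow
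\begin{equation}\label{GC}
\frac{\partial X}{\partial t}=-\theta\,\frac{f(\nu)(X\cdot\nu)^p\kappa}{\widetilde V_{q-1}(\Omega_t,X)}\,\nu+X,
\qquad
\theta=\frac{\omega_n(n+q-1)I_q(\Omega_t)}{2q\int_{\sn}fh^pdx},
\end{equation}
where $\nu$ and $\kappa$ are the outer normal and the Gauss curvature of $\partial\Omega_t$. An Orlicz variant appears in \cite{ZZ}. Our aim is a simpler proof of the main theorem of \cite{HHLW}. As there, strictly convex means that the Gauss curvature is positive.

\begin{theo}\label{main}
Suppose that $p>0$ and $q>3$, or that $-n<p<0$ and $3<q<n+1$. Let $f$ be a smooth, positive, even function on $\sn$, and let $\Omega_0\subset\R^n$ be a smooth, origin-symmetric, strictly convex body. Then \eqref{GC} has a smooth, origin-symmetric, strictly convex solution $\Omega_t$ for all $t\ge0$. Along a sequence $t_j\to\infty$ it converges in $C^\infty$ to a smooth, origin-symmetric, strictly convex body $\Omega$ satisfying
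\begin{equation}\label{limit}
h^{1-p}\,\widetilde V_{q-1}(\Omega,\delbar h)\det(\nabla^2h+hI)=\theta f,
\end{equation}
where $\theta$ is the constant in \eqref{GC} evaluated at $\Omega$. In particular, $\theta^{-1/(n+q-1-p)}h$ solves \eqref{MA} if $p\neq n+q-1$.
\end{theo}

This is the sense in which the limit solves \eqref{MA} in \cite{HHLW}, where the dilation is given just before the theorem. For $p=n+q-1$ the constant cannot be removed (Remark \ref{crit}).

The proof in \cite{HHLW} takes its hardest ingredients from \cite{HHL}: a boundary regularity theorem for Riesz potentials, formulas and estimates for the space and time derivatives of the nonlocal term, and short-time existence. We use none of these. Write $X=\delbar h$ and $V(x)=\widetilde V_{q-1}(\Omega,X(x))$. The variation of $V(x)$ in a direction $\phi$ is
\[
\frac{q-1}{n}\int_{\sn}|X(y)-X(x)|^{q-1-n}\big(\phi(y)-\delbar\phi(x)\cdot y\big)\frac{dy}{\kappa(y)},
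\]
and we exploit two features of this formula. First, the kernel is positive, so the full nonlocal linearization obeys the maximum principle. This bounds the Gauss curvature in a few lines, without any estimate for $\partial_tV$. Second, the singularity disappears in polar coordinates about $x$. Hence $V$ depends smoothly on $h$, which gives both short-time existence and the higher derivative estimates. In the bound for the principal radii, $V$ enters only through the chain rule. Finally, a direct $C^0$ estimate replaces the John ellipsoid decomposition and the compactness argument of \cite{HHLW}. Apart from textbook material, we quote only the Blaschke-Santal\'o inequality and the Schauder and Evans-Krylov theorems for local equations.

Several ingredients are borrowed. The scheme of a priori estimates, the monotone quantities and the use of the Blaschke-Santal\'o inequality follow \cite{HHLW}. The two test functions in Sec.~\ref{Sec5} are variants of those used there, which go back to Tso \cite{T85} and to Pogorelov; the normalizing factor is likewise kept out of the test functions in \cite{Gao}. Factoring the singularity out of a kernel is a classical device for layer potentials, and related arguments for the nonlocal mean curvature are in \cite{CFW,AFW}. The sharper regularity theorem of \cite{HHL} also uses a change of variables on the sphere. Our use of the inverse function theorem follows Hamilton \cite{Ham}.

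Sec.~\ref{Sec2} contains the facts about the nonlocal term. Sec.~\ref{Sec3} treats the monotone functional and local existence. The a priori estimates occupy Sec.~\ref{Sec4} and Sec.~\ref{Sec5}, and Sec.~\ref{Sec6} concludes the proof.

\section{Preliminaries}
\label{Sec2}

Throughout, $n\ge2$, $q>3$ and $N=n+q-1$. Integrals without a domain are over $\sn$. Indices $i,j,k$ refer to a local orthonormal frame $\{e_i\}$ on $\sn$ and are summed when repeated.

\smallskip
{\bf Support functions.} For $h\in C^2(\sn)$ put $b=\nabla^2h+hI$ and $X=\delbar h$. Call $h$ \emph{admissible} if $h>0$ and $b>0$. Then $h$ is the support function of a convex body $\Omega$, $X(x)$ is the boundary point with normal $x$, and the area element is $\det b\,dx=dx/\kappa$; see \cite{S14}. We write
\[
(b^{ij})=b^{-1},\qquad \sigma=\tr b,\qquad H=\tr b^{-1}.
\]
For smooth $h$, the tensor $b_{ijk}=\nabla_kb_{ij}$ is totally symmetric, and
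\begin{equation}\label{struct}
X_i=b_{ij}e_j,\qquad X_{ij}=b_{ijk}e_k-b_{ij}x,\qquad
\Delta b_{ij}=\sigma_{ij}+(n-1)b_{ij}-\sigma\delta_{ij}.
\end{equation}
If $b\ge\lambda I$, then $h-\lambda$ is a support function, so its gradient $X-\lambda x$ is monotone. Hence
\begin{equation}\label{bilip}
|X(y)-X(x)|\ge\lambda|y-x|.
\end{equation}

{\bf The potential and its first variation.} Let $K(z)=\frac{q-1}{n}|z|^{q-1-n}$ and $U=K*\chi_\Omega$. Since $q>3$, we have $K\in W^{2,1}_{\rm loc}(\R^n)$, and therefore $U\in C^2(\R^n)$. If $B_r\subset\Omega\subset B_R$, then
\begin{equation}\label{U}
\|U\|_{C^2(B_R)}\le C(R),\qquad U\ge K*\chi_{B_r}\ge c(r,R)>0\quad\text{on }B_R.
\end{equation}
For admissible $h$ define
\[
V=U\circ X,\qquad M=V\det b,\qquad
\eta=\frac{\omega_nN}{2q}I_q(\Omega)=\frac N2\int_\Omega\int_\Omega K(y-z)\,dy\,dz.
\]
These are homogeneous in $h$ of degrees $q-1$, $N-1$ and $N$. We write $V[h]$ to show the dependence on $h$, and $V'[h]\phi$ for $\frac{d}{ds}V[h+s\phi]$ at $s=0$. Set $\xi=DU\circ X$ and
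\[
\cS\phi(x)=\int K\big(X(y)-X(x)\big)\,\phi(y)\det b(y)\,dy .
\]

\begin{lem}\label{var}
For admissible $h$ and $\phi\in C^2(\sn)$,
\begin{equation}\label{first}
\xi=-\cS({\rm id}),\qquad V'[h]\phi=\cS\phi+\xi\cdot\delbar\phi,\qquad \eta'[h]\phi=N\int\phi M,
\end{equation}
where ${\rm id}(y)=y$. In particular, taking $\phi=h$,
\begin{equation}\label{euler}
(q-1)V=\cS h+\xi\cdot X,\qquad \eta=\int hM.
\end{equation}
\end{lem}

\begin{proof}
First replace $K$ by $K_\epsilon(z)=\frac{q-1}{n}(|z|^2+\epsilon)^{(q-1-n)/2}$. The formula for $\xi$ is then the divergence theorem. The formula for $\eta'$ is the rule for differentiating an integral over a domain whose boundary has normal velocity $\phi$. Next, translate the body of $h+s\phi$ so that its boundary point with normal $x$ is the origin. Then $V[h+s\phi](x)$ is the integral of the kernel over the translated body, whose normal velocity is $\phi(y)-\delbar\phi(x)\cdot y$. The same rule gives $V'$.

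As $\epsilon\to0$, we have $K_\epsilon\to K$ in $W^{1,1}_{\rm loc}$. By \eqref{bilip}, the integrands defining $\cS$ are dominated by the integrable function $C(1+|y-x|^{q-1-n})$, uniformly for small $s$. So the formulas pass to the limit, the last two after integration in $s$.
\end{proof}

Thus the linearization of $\log M$ at $h$ is
\begin{equation}\label{L}
\cL\phi=b^{ij}\phi_{ij}+H\phi+V^{-1}\big(\cS\phi+\xi\cdot\delbar\phi\big).
\end{equation}

\begin{lem}\label{MP}
If $\phi\ge0$ and $\phi(x)=0$, then $\cL\phi(x)\ge0$. Moreover, $\cL h=N-1$ and $\cL1\ge H$.
\end{lem}

\begin{proof}
At $x$ we have $\delbar\phi=0$, $\nabla^2\phi\ge0$ and $\cS\phi\ge0$. The value of $\cL h$ is the degree of $M$. Finally, $\cS1+\xi\cdot x$ is the integral of $1-x\cdot y\ge0$ against a positive kernel.
\end{proof}

{\bf H\"older spaces.} Given $\alpha\in(0,1)$ and $T>0$, let $\cC^m$, with norm $\|\cdot\|_m$, consist of the functions on $\sn\times[0,T]$ whose $x$-derivatives of order at most $m$ lie in $C^{\alpha,\alpha/2}$. Products and compositions with smooth functions are smooth operations on $\cC^m$. The operators above act at each fixed time.

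\begin{lem}\label{reg}
Let $m\ge0$. The maps $(h,\phi)\mapsto\cS\phi\in\cC^m$ and $h\mapsto V\in\cC^{m+1}$, defined for admissible $h\in\cC^{m+2}$ and $\phi\in\cC^m$, are $C^\infty$. The norm $\|V\|_{m+1}$ is bounded in terms of $\|h\|_{m+2}$ and $\sup H$, independently of $T$.
\end{lem}

\begin{proof}
Work locally in $x$, and use the polar coordinates
\[
y=\gamma(\tau)=x\cos\tau+u_ie_i(x)\sin\tau,\qquad \tau\in(0,\pi),\quad u\in\mathbb S^{n-2}.
\]
Since $dX=b$, we have $X(y)-X(x)=\tau Y$ with
\[
Y=\int_0^1b\big(\gamma(s\tau)\big)\,\gamma'(s\tau)\,ds .
\]
As a function of $(x,t)$, $Y\in\cC^m$ depends linearly and boundedly on $h\in\cC^{m+2}$, uniformly in $(\tau,u)$. Also $|Y|\ge2/(\pi\sup H)$ by \eqref{bilip}, so $Y$ stays away from the singularity of $K$. By homogeneity,
\[
\cS\phi=\int_0^\pi\!\!\int_{\mathbb S^{n-2}}K(Y)\,(\phi\det b)\big(\gamma(\tau)\big)\;\tau^{q-1-n}\sin^{n-2}\tau\,du\,d\tau .
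\]
The weight $\tau^{q-1-n}\sin^{n-2}\tau\le\tau^{q-3}$ is bounded. The rest of the integrand is a smooth $\cC^m$-valued function of $(h,\phi)$, and it and its derivatives are bounded in terms of $\|h\|_{m+2}$, $\|\phi\|_m$ and $\sup H$, uniformly in $(\tau,u)$. Hence the same is true of $\cS\phi$. It then holds for $\xi=-\cS({\rm id})$, for $V$ by \eqref{euler}, and for $V_i=b_{ij}\,\xi\cdot e_j$.
\end{proof}

{\bf Parabolic estimates.} Interpolation between $C^0$ and $C^2$ gives
\begin{equation}\label{interp}
\|\phi(\cdot,t)-\phi(\cdot,s)\|_{C^1}\le C|t-s|^{1/2}\sup\big(|\phi|+|\phi_t|+|\nabla^2\phi|\big).
\end{equation}
We use two standard theorems.

\smallskip
\noindent{\bf (S)} (Schauder; see \cite{K96}.) Let $(a^{ij})\ge\lambda I$ with $\lambda>0$, let $a^{ij},g\in\cC^m$, and let $\phi_0\in C^{m+2,\alpha}(\sn)$. Then $\phi_t=a^{ij}\phi_{ij}+g$ has a unique solution $\phi\in\cC^{m+2}$ with initial value $\phi_0$, and
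\[
\|\phi\|_{m+2}\le C\big(\|g\|_m+\|\phi_0\|_{C^{m+2,\alpha}}+\sup|\phi|\big),
\]
where $C$ depends only on $n,m,\alpha,\lambda$ and $\|a^{ij}\|_m$.

\smallskip
\noindent{\bf (EK)} (Evans-Krylov, with H\"older coefficients; see \cite{K87,W92}.) Let $G$ be a concave, uniformly elliptic function of symmetric matrices. Let $w$ be a smooth solution of $w_t=aG(D^2w)+g$ in $B_\rho\times(-\rho^2,0]$, with $|w|\le\Lambda$, $a\ge1/\Lambda$, and $a,g$ bounded by $\Lambda$ in $C^{1/2,1/4}$. Then $w$ is bounded in $C^{2+\alpha,1+\alpha/2}$ on the cylinder of radius $\rho/2$. The exponent $\alpha\in(0,1)$ and the bound depend only on the dimension, $G$, $\Lambda$ and $\rho$.

\section{The scalar flow and its functional}
\label{Sec3}

The normal component of \eqref{GC} is
\begin{equation}\label{flow}
h_t=\cG[h]:=h-\theta F,\qquad F=\frac{fh^p}{M},\qquad \theta=\frac{\eta}{\int fh^p},
\end{equation}
with initial value $h_0$, the support function of $\Omega_0$. Conversely, if $h$ is a smooth admissible solution of \eqref{flow}, then $\delbar h$ solves \eqref{GC} up to a tangential term, which a time-dependent reparametrization removes. So it suffices to study \eqref{flow}. By Lemma \ref{reg} and \eqref{euler}, $\cG$ is a smooth map from the admissible functions in $\cC^{m+2}$ to $\cC^m$.

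\begin{lem}\label{mon}
Along a smooth admissible solution, $\eta$ is constant, and $J=\frac1p\log\int fh^p$ satisfies
\[
\frac{dJ}{dt}=-\frac1\eta\int\frac Mh\,h_t^2\le0 .
\]
\end{lem}

\begin{proof}
By \eqref{euler}, $\int Mh_t=\eta-\theta\int fh^p=0$. So $\eta$ is constant by \eqref{first}. Since $\theta fh^p=M(h-h_t)$,
\[
\eta\frac{dJ}{dt}=\theta\int fh^{p-1}h_t=\int Mh_t-\int\frac Mh\,h_t^2=-\int\frac Mh\,h_t^2.\qedhere
\]
\end{proof}

\begin{lem}\label{boot}
An admissible solution $h\in\cC^2$ of \eqref{flow} is smooth. Each $\|h\|_m$ is bounded in terms of $\|h\|_2$, $\sup H$, $\inf h$, $f$ and $h_0$, independently of $T$.
\end{lem}

\begin{proof}
Write the equation as
\begin{equation}\label{local}
h_t=h-\frac{g}{\det b},\qquad g=\frac{\theta fh^p}{V}.
\end{equation}
If $h\in\cC^{m+2}$, then $g\in\cC^{m+1}$ by Lemma \ref{reg}. The difference quotients of $h$ along a one-parameter group of rotations therefore solve uniformly parabolic linear equations with coefficients and right-hand sides bounded in $\cC^m$. By (S) they are bounded in $\cC^{m+2}$, so $h\in\cC^{m+3}$ with a bound. Induction gives all $x$-derivatives. Since $\cG$ is smooth from $C^{m+2,\alpha}(\sn)$ to $C^{m,\alpha}(\sn)$ for every $m$, the equation $h_t=\cG[h]$ then gives all $t$-derivatives.
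\end{proof}

\begin{lem}\label{short}
Equation \eqref{flow} has a unique smooth admissible solution for a short time, and this solution is even.
\end{lem}

\begin{proof}
We have
\[
\cG'[h]\phi=\theta F\cL\phi+(1-p\theta F/h)\phi-F\,\theta'[h]\phi .
\]
By \eqref{first}, $\theta'[h]\phi$ is the integral of $\phi$ against a function in $\cC^0$. At a point where $\phi=\max_{\sn}|\phi|$, Lemma \ref{MP} applied to $\max_{\sn}|\phi|-\phi$ gives $\cL\phi\le\phi\,\cL1$, and so $\cG'[h]\phi\le C\phi$. Considering the maximum of $e^{-2Ct}|\phi|$, we see that a solution of $\phi_t=\cG'[h]\phi$ with zero initial value vanishes. The same argument applies to the difference of two solutions of \eqref{flow}, with $\cG'$ averaged over the segment joining them. So solutions are unique, and hence even.

For existence, take $T$ so small that $\bar h=h_0+t\cG[h_0]$ is admissible, and put
\[
E=\{\phi\in\cC^2:\ \phi_t\in\cC^0,\ \phi(\cdot,0)=0\}.
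\]
By \eqref{L} and Lemma \ref{reg}, the operator $\partial_t-\cG'[\bar h]:E\to\cC^0$ is the sum of $\partial_t-\theta Fb^{ij}\nabla_{ij}$ and an operator bounded from $\cC^1$ to $\cC^0$. The first is invertible by (S). The second is compact on $E$ by \eqref{interp}. The sum is injective by the previous paragraph, and so it is invertible by the Fredholm alternative.

The error $r=\bar h_t-\cG[\bar h]$ is smooth and vanishes at $t=0$. Hence $r_\delta(x,t)=r(x,\max\{t-\delta,0\})$ tends to $r$ in $\cC^0$ as $\delta\to0$. For small $\delta>0$, the inverse function theorem gives an admissible $h\in\bar h+E$ with $h_t-\cG[h]=r_\delta$. It solves \eqref{flow} on $[0,\delta]$, and it is smooth there by Lemma \ref{boot}.
\end{proof}

\section{$C^0$ and $C^1$ estimates}
\label{Sec4}

From now on we assume the hypotheses of Theorem \ref{main}, and $h$ is the smooth admissible solution on its maximal interval $[0,T_*)$. Positive constants $c,C$ depend only on $n,p,q,f$ and $\Omega_0$.

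\begin{lem}\label{C0}
The quantities $h$, $\theta$ and $V$ lie between $c$ and $C$, and $|\nabla h|\le|X|\le C$.
\end{lem}

\begin{proof}
Fix $t$, and let $R=\max h=\max|X|$. By symmetry, $h\ge R|x\cdot e|$ for some unit vector $e$. If $p>0$, Lemma \ref{mon} gives $cR^p\le\int h^p\le C$, so $R\le C$.

Let $p<0$, so that Lemma \ref{mon} gives $\int h^p\ge c$. Since $q-1\le n$, H\"older's inequality in \eqref{VI} shows that $U\le C|\Omega_t|^{(q-1)/n}$ on $\Omega_t$. Thus $\eta\le C|\Omega_t|^{N/n}$, and $|\Omega_t|\ge c$. The Blaschke-Santal\'o inequality for origin-symmetric bodies \cite{S14} states that $|\Omega_t|\int h^{-n}\le n\omega_n^2$, so $\int h^{-n}\le C$. Fix $0<s<\min\{1,-p\}$, and write $-p=\mu s+(1-\mu)n$ with $0<\mu<1$. As $|x\cdot e|^{-s}$ is integrable,
\[
c\le\int h^p\le\Big(\int h^{-s}\Big)^{\mu}\Big(\int h^{-n}\Big)^{1-\mu}\le CR^{-\mu s}.
\]
Again $R\le C$.

In both cases $U\le C$ on $\Omega_t$ by \eqref{U}. Since $\Omega_t$ lies in $B_R$ and in a slab of width $2\min h$, we get $\eta\le C|\Omega_t|\le C\min h$. So $h\ge c$. The bounds for $\theta$ and $V$ follow from \eqref{flow} and \eqref{U}.
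\end{proof}

\section{The $C^2$ estimate}
\label{Sec5}

We bound the Gauss curvature first, and then the principal radii.

\begin{lem}\label{gauss}
We have $\det b\ge c$ and $|h_t|\le C$.
\end{lem}

\begin{proof}
Let $\varepsilon=\frac12\inf h$ and $Q=F/(h-\varepsilon)$. By Lemma \ref{C0}, $Q$ is comparable to $1/\det b$, and $|h_t|\le C(1+Q)$. So it suffices to bound the maximum $Q_0$ of $Q$ on $\sn\times[0,T]$, for $T<T_*$. We may assume that $Q_0\ge1$ and that it is attained at a positive time. The function $Q_0(h-\varepsilon)-F$ is nonnegative and vanishes at the maximum point. There Lemma \ref{MP} gives $\cL F\le Q_0(N-1-\varepsilon H)$, and hence
\[
0\le\partial_t\log Q=\Big(\frac ph-\frac1{h-\varepsilon}\Big)h_t-\cL h+\theta\cL F\le Q_0(C-\varepsilon\theta H).
\]
Thus $H\le C$ at this point, and $Q_0\le C/\det b\le CH^{n-1}\le C$.
\end{proof}

\begin{lem}\label{C2}
We have $cI\le b\le CI$.
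\end{lem}

\begin{proof}
By Lemma \ref{gauss}, $\sigma\ge c$, and it suffices to bound $\sigma$ from above. Put $\Phi=\theta F$, $\psi=\log(\theta fh^p)$ and $\zeta=\xi/V$. Then
\begin{equation}\label{logPhi}
h_t=h-\Phi,\qquad \log\Phi+\log\det b+\log V=\psi,
\end{equation}
with $|\nabla\psi|\le C$ and $|\Delta\psi|\le C\sigma$. Since $\log V=(\log U)\circ X$, the chain rule, \eqref{struct} and \eqref{U} give
\begin{equation}\label{chain}
|\zeta|\le C,\qquad(\log V)_i=b_{ij}\,\zeta\cdot e_j,\qquad \Delta\log V\le\zeta\cdot\nabla\sigma+C\sigma^2 .
\end{equation}
We apply the local operator
\[
P=\Phi^{-1}\partial_t-b^{ij}\nabla_{ij}-\zeta\cdot\nabla
\]
to $h$, to $v=\frac12|X|^2$ and to $\log\sigma$. First,
\begin{equation}\label{P1}
Ph=\frac h\Phi-n+hH-\zeta\cdot\nabla h\ge\frac h\Phi-C.
\end{equation}
Next, \eqref{struct}, \eqref{logPhi} and \eqref{chain} give
\begin{align*}
v_t&=2v-h\Phi-\nabla h\cdot\nabla\Phi,\\
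b^{ij}v_{ij}&=\sigma-(n-1)h+\nabla h\cdot\nabla\log\det b,\\
\zeta\cdot\nabla v&=\nabla h\cdot\nabla\log V.
\end{align*}
Therefore
\begin{equation}\label{P2}
Pv=\frac{2v}\Phi+(n-2)h-\nabla h\cdot\nabla\psi-\sigma\le\frac{2v}\Phi+C-\sigma .
\end{equation}
For $\log\sigma$, take $b$ diagonal at the point considered. The Cauchy-Schwarz inequality gives $\sigma H\ge(n-1)^2$ and, for each $i$, $\sigma_i^2\le\sigma\sum_jb^{jj}b_{ijj}^2$. So by \eqref{struct},
\[
\Delta\log\det b=b^{ij}\sigma_{ij}+(n-1)^2-\sigma H-\sum_{i,j,k}b^{ii}b^{jj}b_{ijk}^2\le\sigma\,b^{ij}(\log\sigma)_{ij}.
\]
Moreover,
\[
\sigma_t=\sigma-\Delta\Phi-(n-1)\Phi\le\sigma-\Phi\Delta\log\Phi
=\sigma+\Phi\Delta(\log\det b+\log V-\psi).
\]
Dividing by $\Phi\sigma$ and using \eqref{chain}, we obtain a constant $C_1$ with
\begin{equation}\label{P3}
P\log\sigma\le\frac1\Phi+C_1\sigma .
\end{equation}

Let $W=\log\sigma+Av-Bh$, where $A=C_1+1$ and the constant $B$ satisfies $Bh\ge1+2Av$ everywhere. Then \eqref{P1}, \eqref{P2} and \eqref{P3} give $PW\le C-\sigma$. If the maximum of $W$ on $\sn\times[0,T]$ is attained at a positive time, then $PW\ge0$ there, so $\sigma\le C$ there. Hence $W\le C$ everywhere, and so $\sigma\le C$.
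\end{proof}

\section{Proof of Theorem \ref{main}}
\label{Sec6}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that the coefficient $g$ in \eqref{local} is uniformly H\"older continuous. By Lemmas \ref{C0}, \ref{gauss} and \ref{C2}, $c\le g\le C$, the function $\theta fh^p$ is uniformly Lipschitz in $(x,t)$, and $|\nabla V|\le C$. On the convex set of admissible functions obeying the bounds of these lemmas, \eqref{bilip} and \eqref{first} give $|V'[h]\phi|\le C\|\phi\|_{C^1}$. With \eqref{interp}, this yields $|V(x,t)-V(x,s)|\le C|t-s|^{1/2}$.

Extend $h$ to $\R^n$ with degree one. After any rotation, put $w(y,t)=h((y,1),t)$ for $y\in\R^{n-1}$, $|y|<1$. Then \eqref{local} becomes
\[
w_t=w-\frac{(1+|y|^2)^{-n/2}g}{\det D^2w},\qquad cI\le D^2w\le CI.
\]
On this set of matrices $-1/\det$ is concave, and the infimum of its tangent affine functions extends it to a concave, uniformly elliptic function. So (EK) applies away from $t=0$, while near $t=0$ the solution is smooth. Hence, for some $\alpha$, $\|h\|_2$ is bounded independently of $T<T_*$. Lemma \ref{boot} now gives
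\begin{equation}\label{all}
\sup_{0\le t<T_*}\|h(\cdot,t)\|_{C^m(\sn)}<\infty\qquad\text{for every }m.
\end{equation}

Suppose $T_*<\infty$. By \eqref{all} and $|h_t|\le C$, the function $h(\cdot,t)$ converges smoothly as $t\to T_*$. The limit is admissible by Lemmas \ref{C0} and \ref{C2}, so Lemma \ref{short} continues the solution past $T_*$. This contradiction shows that $T_*=\infty$.

Since $J$ is bounded and $M/h\ge c$, Lemma \ref{mon} gives $\int_0^\infty\!\int h_t^2\,dx\,dt<\infty$. Choose $t_j\to\infty$ with $h_t(\cdot,t_j)\to0$ in $L^2$. By \eqref{all}, a subsequence of $h(\cdot,t_j)$ converges in $C^\infty$ to an even admissible function $h_\infty$. Then $\cG[h_\infty]=0$, which is \eqref{limit}. The last assertion holds because $h^{1-p}M$ is homogeneous of degree $N-p$.
\end{proof}

\begin{rem}\label{crit}
Let $p=n+q-1$, and let $h_1,h_2$ be admissible with $h_l^{1-p}M[h_l]=c_lf$ for $l=1,2$. These equations are invariant under dilation, so we may assume that $h_1\le h_2$, with equality at some point. At that point $\delbar h_1=\delbar h_2$, $b[h_1]\le b[h_2]$ and $V[h_1]\le V[h_2]$. Thus $c_1\le c_2$, and by symmetry $c_1=c_2$. So \eqref{MA} has an admissible solution for exactly one positive multiple of $f$, and the constant in \eqref{limit} is necessary.
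\end{rem}

\end{document}
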